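\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\BC{\mathbb C}
\def\fS{\mathfrak S}
\def\SL{{\rm SL}_n}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\fu{\mathfrak u}
\def\fm{\mathfrak m}
\def\bU{\mathbf U}
\def\bM{\mathbf M}
\def\sD{\mathsf D}
\def\ot{\otimes}
\def\uot{\mathbin{\underline{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\def\St{{\rm St}}

\begin{document}

\title[Irreducible representations of ${\rm SL}_n$-skein algebras]{Irreducible representations of ${\rm SL}_n$-skein algebras\\ and quantum groups at roots of unity}
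\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the irreducible representations of the projected $\SL$-skein algebra of a punctured surface over every irreducible $\SL$-character. Here $n$ is arbitrary, and the quantum parameter has odd order $N>n$ prime to $n$. Up to matrix factors, the fiber of the skein algebra at such a character is a tensor product of reduced De Concini--Kac quantum groups, one for each puncture. This gives the dimensions of the representations for arbitrary puncture holonomies and weights.

We extend the classification to characters without repeated summands, and to all characters when one puncture weight is unramified. There the dimensions are given by a formula of Verlinde type. For $n\geq3$, with two exceptional surfaces when $n=3$, we then find exactly which classical shadows determine a unique representation of the generic dimension. Over these shadows, the representations coming from the $\SL$ quantum Teichm\"uller space are irreducible and do not depend on the triangulation.
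\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All algebras in this paper are over $\BC$. We fix $n\geq2$ and put
\[
G=\SL(\BC),\qquad \delta=n^2-1,\qquad \nu=\tfrac12n(n-1).
\]
We write $T\subset G$ for the diagonal torus and $G^\circ\subset G$ for the big Bruhat cell. Let $\fS$ be a connected oriented surface of genus $g$ with punctures $p=1,\dots,m$, where $m\geq1$ and $2g-2+m>0$. Our standing assumption is:
\begin{itemize}
\item[(R)] $N>n$ is odd and prime to $n$, and $\hat\omega^{1/2}$ is a primitive $N$-th root of unity.
\end{itemize}
As in \cite{Wang}, we set $\bar\omega=\hat\omega^n$ and $\omega=\hat\omega^{n^2}$. Assumption (R) implies $[n]_\omega!\neq0$ and assumption (R2) of \cite{Wang}.

\subsection{Review of classical shadows}

Let $A=\mathscr S^*_{\bar\omega}(\fS)$ be the projected $\SL$-skein algebra \cite{Sik,LS}. The Frobenius homomorphism of Kim, L\^e and Wang \cite{KLW} maps the coordinate ring of the character variety $\mathfrak X=\Hom(\pi_1\fS,G)/\!\!/G$ to the center of $A$. Each puncture $p$ gives further central elements $[\alpha(p)_i]$, $1\leq i\leq n-1$. They are the loop around $p$ colored by the fundamental representations.

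An irreducible representation of $A$ therefore determines a point $\chi\in\mathfrak X$ and \emph{puncture weights} $t_p\in T/S_n$, with $[\alpha(p)_i]$ acting by the elementary symmetric function $e_i(t_p)$. Let $\rho$ be a semisimple representation with character $\chi$, and let $C_p\subset G$ be the conjugacy class of its holonomy around $p$. We include in this holonomy the sign coming from the identification of the classical skein algebra with $\BC[\mathfrak X]$. The relation between $\chi$ and $t=(t_p)$ found in \cite{Wang} then reads
\begin{equation}\label{eq-pair}
t_p^N\text{ and }C_p\text{ have the same eigenvalues}\qquad(1\leq p\leq m).
\end{equation}
A solution $(\chi,t)$ of \eqref{eq-pair} is a \emph{character pair}. The pair determined by a representation is its \emph{classical shadow}.

The problem of recovering representations from their shadows goes back to Bonahon and Wong \cite{BW16}. Wang \cite{Wang} constructed representations of $A$ of dimension
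\[
D=N^{\delta(g-1)+\nu m}
\]
from the balanced Fock--Goncharov algebra. He predicted that every character pair is a shadow, and that each pair in a large set is the shadow of a unique irreducible representation, of dimension $D$.

Generic unicity is due to Frohman, Kania-Bartoszynska and L\^e for $n=2$ \cite{FKL19}, and to Kim and Wang for $n=3$ \cite{KW}. For $n=2$, the set where it holds is studied in \cite{GJS,KK,FKL23}. In higher rank, Ganev, Jordan and Safronov \cite{GJS} proved that quantized character varieties of closed surfaces are Azumaya over the good locus. Baseilhac, Faitg and Roche \cite{BFR26} studied centers and PI degrees of quantum graph algebras at roots of unity.

Our aim is to list the representations themselves, including those over shadows where unicity fails.

\subsection{Representations over irreducible characters}

Every $x\in G^\circ$ defines a quotient $\fu(x)$, of dimension $N^\delta$, of the De Concini--Kac quantum group of $\mathfrak{sl}_n$ (see \S\ref{sub-reduced}). Up to isomorphism it depends only on the conjugacy class of $x$, and $\fu(1)$ is the small quantum group. A simple $\fu(x)$-module has a Harish-Chandra character in $T/S_n$, which we call its \emph{weight}. For suitable $x_p\in C_p\cap G^\circ$, put
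\[
\fu_1=\fu(x_1)^{\rm op},\qquad \fu_p=\fu(x_p)\quad(2\leq p\leq m).
\]
Let $\fm_\chi\subset\BC[\mathfrak X]$ be the maximal ideal of $\chi$. Our first main result is the following.

\begin{theorem}[Theorem~\ref{thm-irreducible}]\label{intro-1}
Let $\chi$ be any irreducible character. Then
\[
\Mat_{N^\delta}(A/\fm_\chi A)\;\cong\;\Mat_{N^{g\delta}}(\BC)\ot\fu_1\ot\cdots\ot\fu_m .
\]
The irreducible representations of $A$ with classical shadow $(\chi,t)$ correspond bijectively to the tuples $(L_1,\dots,L_m)$, where $L_p$ is a simple $\fu_p$-module of weight $t_p$. The representation attached to a tuple has dimension
\[
N^{\delta(g-1)}\prod_{p=1}^m\dim L_p .
\]
\end{theorem}

So the representation theory of $A$ contains that of the quantum group at an arbitrary central character, for which we refer to \cite{DKP,Tan}. For example, let $m=1$ and let $\chi$ come from an irreducible character of the closed surface. Then there are exactly $N^{n-1}$ irreducible representations over $\chi$. Their dimensions are $N^{\delta(g-1)}\dim L$, where $L$ runs over the simple modules of the small quantum group.

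\subsection{Representations over reducible characters}

\begin{definition}
A weight $t\in T/S_n$ is \emph{unramified} if distinct entries of $t$ have distinct $N$-th powers. A character pair $(\chi,t)$ is \emph{tempered} if the irreducible summands of $\rho$ are pairwise non-isomorphic, or if some $t_p$ is unramified.
\end{definition}

Every character belongs to a tempered pair. Write $\rho$ in block diagonal form with irreducible blocks. Let $H\subset G$ be its centralizer, and let $T_H\subset H$ be the group of matrices that are scalar on each block. We call $h\in T_H$ \emph{generic} if these scalars are pairwise distinct.

The algebras $\fu_p$ are graded by characters of $T_H$. Each simple module $L_p$ has a grading, unique up to shift, and so has a character $\ch L_p$ on $T_H$. For $y\in T$ put
\begin{equation}\label{eq-tau}
\sigma(y)=\prod_{a<b}\frac{y_a^N-y_b^N}{y_a-y_b},\qquad \tau(y)=N^{n-1}\sigma(y)^2 .
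\end{equation}

\begin{theorem}[Theorem~\ref{thm-tempered}]\label{intro-2}
Let $(\chi,t)$ be tempered. To each tuple $L=(L_p)$ of simple $\fu_p$-modules of weights $t_p$, graded as in \S\ref{sub-grading}, is attached a projective representation $E(L)$ of $H$. It is linear on $T_H$, and for generic $h\in T_H$,
\begin{equation}\label{eq-Verlinde}
\Tr(h\mid E(L))=\sum_{y\in T_H,\ y^N=h}\tau(y)^{g-1}\prod_{p=1}^m\ch L_p(y).
\end{equation}
The irreducible representations of $A$ with classical shadow $(\chi,t)$ are the multiplicity spaces $\Hom_H(W,E(L))$, where $W$ runs over the irreducible constituents of $E(L)$. They are pairwise non-isomorphic.
\end{theorem}

We do not classify the representations over non-tempered pairs, for which $\rho$ has a repeated summand and every $t_p$ is ramified. Nor do we treat roots of unity outside (R).

\subsection{The unicity locus and quantum Teichm\"uller spaces}

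Call $(C_p,t_p)$ \emph{regular} if each eigenvalue $a$ of $C_p$ satisfies one of two conditions: it occurs in a single Jordan block, or all entries of $t_p$ with $N$-th power $a$ are equal. Let $\mathcal U$ be the set of character pairs that are the shadow of exactly one irreducible representation, this representation having dimension $D$.

\begin{theorem}[Theorem~\ref{thm-unicity}]\label{intro-3}
Every character pair is a classical shadow. If $\chi$ is irreducible, then $(\chi,t)\in\mathcal U$ if and only if every $(C_p,t_p)$ is regular. If $n\geq3$ and $(n-1)(2g-2+m)\geq3$, then $\mathcal U$ contains no pair with $\chi$ reducible.
\end{theorem}

Under (R), this confirms Wang's prediction with an explicit set. Over $\mathcal U$, the representations of \cite[Theorem~1.4]{Wang} are therefore irreducible. They are also independent of the triangulation, without Condition $(*)$ of \cite[Theorem~1.5]{Wang} (Corollary~\ref{cor-FG}).

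\medskip

We now outline the proofs. The algebra $A$ is the invariant part of a stated skein algebra $\cL$. We take invariants in two steps, first under the small quantum group $\fu$ and then under $G$. Known results describe the smash product $\cL_\rho\#\fu$ of a fiber of $\cL$ (\S\ref{sec-fiber}). The difficulty is to understand the invariants $M^\fu$ of its modules $M$ at non-generic points.

In \S\ref{sec-proj} we show that $M$ is projective over $\fu$. For this we differentiate in the quantum parameter, as in the quantum coadjoint action of \cite{DKP}. This confines the cohomological support of $\cL$ to the pairs $(\rho,e)$ in which a nilpotent element $e$ gives an infinitesimal automorphism of $\rho$.

Projectivity does not determine $\dim M^\fu$, nor even show that $M^\fu\neq0$. In \S\ref{sec-char} we compute it with a quantum Koszul complex for the condition that $\rho$ preserves a subspace. The argument is modeled on the localization theorem in equivariant $K$-theory \cite{Seg}. In genus zero and at generic points, the answer is the Clebsch--Gordan formula of De Concini, Procesi, Reshetikhin and Rosso \cite{DPRR}.

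\section{Preliminaries}

In this section, we collect what we need about quantum groups and stated skein algebras. We then identify $A$ with an algebra of invariants.

\subsection{Quantum groups at roots of unity}\label{sub-qg}

Let $U$ be Lusztig's quantum group of $\mathfrak{sl}_n$ at $\omega$, and let $\cO=\cO_\omega(\SL)$, with generators $x_{ab}$. Let $\cC$ be the braided category of $\cO$-comodules, that is, of integrable $U$-modules of type one. Its complexified Grothendieck ring is $\BC[T]^{S_n}$. The following facts can be found in \cite{Lus,PW,APW,DL,AG,GK}.

\begin{enumerate}[label={\rm(Q\arabic*)}]
\item Frobenius pullback $\Fr$ identifies rational $G$-modules with the objects of $\cC$ on which the small quantum group $\fu$ acts trivially. The braiding with such an object is the flip. For $X\in\cC$ we have $X^U=(X^\fu)^G$.
\item The elements $x_{ab}^N$ generate a central subalgebra $\BC[G]=\cO^\fu$, over which $\cO$ is projective of rank $N^\delta$. Induction $M\mapsto(\cO\ot M)^\fu$ from $\fu$-modules to $\cC$ is exact.
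\item The algebra $\fu$ is self-injective of dimension $N^\delta$. Its group-like elements form the $N$-torsion subgroup $T[N]$. If $\Lambda\in\fu$ is a nonzero integral, then $M^\fu=\Lambda M$ for projective $M$. The Steinberg module $\St\in\cC$ is self-dual, is projective over $\fu$, and has character $\sigma$.
\item The cohomology $H^*(\fu,\BC)$ is $G$-equivariantly isomorphic to the coordinate ring $\BC[\mathcal N]$ of the nilpotent cone, with generators in degree $2$. For finite-dimensional $M$, the module $H^*(\fu,M)$ is finitely generated over it.
\end{enumerate}

\subsection{Reduced quantum groups}\label{sub-reduced}

Let $\bU$ be the simply connected De Concini--Kac quantum group; see \cite{DKP}. It is free of rank $N^\delta$ over the central Hopf subalgebra $Z_0$ generated by $E_\alpha^N,F_\alpha^N,K_\lambda^N$. Since $\gcd(N,n)=1$, we have $\bU/Z_0^+\bU=\fu$.

The group $G^*=\operatorname{Spec}Z_0$ is a finite \'etale cover of $G^\circ$. We let $\fu(x)$ be the fiber of $\bU$ at a point of $G^*$ over $x$. The spectrum of the center of $\bU$ is the pullback to $G^*$ of
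\[
\mathcal Z=\{(x,t)\in G\times T/S_n\mid x\text{ and }t^N\text{ have the same characteristic polynomial}\}.
\]
Simple $\bU$-modules have dimension at most $N^\nu$. Brown and Goodearl \cite{BG} proved that the Azumaya locus of $\bU$, which is where this dimension is attained, equals the smooth locus of the center.

\begin{lemma}\label{lem-regular}
Let $(x,t)\in\mathcal Z$ with $x\in G^\circ$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $(x,t)$ is regular, then $\fu(x)$ has a unique simple module of weight $t$, and its dimension is $N^\nu$. Otherwise, simple modules of weight $t$ exist and all have smaller dimension.
\item If $t$ is unramified, then the block of $\fu(x)$ of weight $t$ is a matrix algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must show that the regular points are the smooth points of $\mathcal Z$. We may replace $G$ by ${\rm GL}_n$, because \'etale locally this multiplies $\mathcal Z$ by $\BC^*$.

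For an eigenvalue $a$ of $x$, let $m_a$ be its multiplicity and $b_a$ the size of its largest Jordan block. Let $c_a$ be the largest multiplicity in $t$ of an $N$-th root of $a$. Work in the space of polynomials in $X$ of degree less than $n$. The differential of the characteristic polynomial at $x$ has as its image the multiples of $\prod_a(X-a)^{m_a-b_a}$. The differential of $t\mapsto t^N$ on the symmetric power has as its image the multiples of $\prod_a(X-a)^{m_a-c_a}$. The complete intersection $\mathcal Z$ is smooth exactly where these images span the whole space. This means that $\max(b_a,c_a)=m_a$ for all $a$.

(b) Here $\mathcal Z\to G$ is \'etale at $(x,t)$. So the block is the fiber of $\bU$ at a smooth point of its center.
\end{proof}

\subsection{The stated skein algebra}\label{sub-stated}

Open the puncture $1$ into a boundary edge, and let $\cL$ be the stated $\SL$-skein algebra of the resulting surface. It is an algebra in $\cC$. By definition, $A$ is the span of the closed webs in $\cL$. The algebra $A$ does not depend on which puncture is opened \cite[Section~9]{LS}.

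Present the surface as a disc with $r=2g+m-1$ bands. Threading matrix coefficients through the bands gives a linear isomorphism $\cO^{\ot r}\to\cL$ \cite[Section~7]{LS}. We view $\cO$ as an object of $\cC\boxtimes\cC$, namely a quotient of $\bigoplus X^*\boxtimes X$. Then $\cO^{\ot r}$ has $2r$ \emph{legs}, and $\cL\in\cC$ is obtained by tensoring the legs in their order along the boundary. Stacking of diagrams gives
\begin{equation}\label{eq-product}
{\rm mult}_\cL={\rm mult}_{\cO^{\ot r}}\circ c .
\end{equation}
Here $c$ is a braid, and at each of its crossings a leg of the first factor passes over a leg of the second.

By (Q1) and (Q2), $Z=\BC[G]^{\ot r}$ is central in $\cL$, and $\cL\cong\cO^{\ot r}$ as $Z$-modules. We identify $Z$ with $\BC[\Hom(\pi_1\fS,G)]$ in such a way that $Z^G\subset A$ is the Frobenius homomorphism of \cite{KLW}.

The algebra $\cL$ is the quantum graph algebra of the surface \cite{LS,BFR23}. Let $\cR$ be this algebra for the once-punctured monogon, and $\mathcal H$ the algebra for genus $g$ without interior punctures. We use the following known structure \cite{Ale,BR,GJS,BFR26}.

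\begin{enumerate}[label={\rm(L\arabic*)}]
\item $\cL$ is the braided tensor product $\mathcal H\uot\cR\uot\cdots\uot\cR$, with one factor $\cR$ for each $p\geq2$.
\item $\cR\ot_{\BC[G]}Z_0\cong\bU$, and the colored loops in $\cR$ give the Harish-Chandra center. We use this to normalize weights.
\item Each partial product $\mathcal A$ in (L1) has a \emph{moment map} $\mu\colon\cR\to\mathcal A$, induced by a collar of the boundary. On $\BC[G]$ it is pullback along the boundary holonomy. After base change to $Z_0$, the action of $a\in\bU$ on $b\in\mathcal A$ is
\[
a\triangleright b=\mu(a_{(1)})\,b\,\mu(Sa_{(2)}).
\]
\item After the same base change there is the \emph{Alekseev isomorphism} $\mathcal A\uot\cR\cong\mathcal A\ot\cR$. It is $T$-equivariant and fixes $\mathcal A$ and $\cR^U$. On $\BC[G]\subset\cR$ it is conjugation by a triangular factor of the boundary holonomy of $\mathcal A$. The conjugated element lies in $G^\circ$ if and only if the boundary holonomy of $\mathcal A\uot\cR$ does.
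\item The fiber of $\mathcal H$ at a point with boundary holonomy in $G^\circ$ is a matrix algebra of size $N^{g\delta}$.
\end{enumerate}

Statement (L5) is \cite[Theorem~1.1(2)]{GJS}. Its versions for $\SL$ and ${\rm PGL}_n$ are equivalent. Indeed, as $\gcd(N,n)=1$, the two algebras differ by the \'etale base change $\SL^{2g}\to{\rm PGL}_n^{2g}$.

\subsection{The projected skein algebra as an algebra of invariants}

The proof of the next lemma follows Donkin's method for matrix invariants \cite{Don92}. For the standard facts on good filtrations and tilting modules, see \cite{Don98}.

\begin{lemma}\label{lem-inv}
We have $A=\cL^U$.
\end{lemma}

\begin{proof}
Closed webs are invariant, so we prove $\cL^U\subset A$.

In $\cC^{\boxtimes2r}$, the object $\cO^{\ot r}$ is a union of finite-dimensional subobjects with good filtrations. Each of these is a quotient of a tilting object by a subobject with a good filtration. Tensoring the legs preserves good filtrations, and $H^1(U,-)$ vanishes on modules with a good filtration. So every element of $\cL^U$ is the image of an invariant vector of a tilting object mapping to $\cO^{\ot r}$.

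Indecomposable tilting objects are external products. A morphism $X^*\boxtimes X'\to\cO$ corresponds to a morphism $X'\to X$, so it factors through the matrix coefficients of $X$. Let $V$ be the vector representation. Since $[n]_\omega!\neq0$, the exterior powers of $V$ are summands of its tensor powers. Hence so are all indecomposable tilting modules. It follows that $\cL^U$ is spanned by families of parallel arcs in the bands, closed up in the disc by an invariant vector of a tensor product of copies of $V$ and $V^*$.

It remains to see that these vectors are combinations of webs. Webs exhibit $V^*$ as a summand of $V^{\ot(n-1)}$, so it suffices to treat $V^{\ot kn}$. A row of $k$ vertices exhibits the trivial module as a summand of $V^{\ot kn}$. Thus every invariant vector is obtained from this web by applying an element of $\End_U(V^{\ot kn})$. That algebra is spanned by braids \cite{DPS}.
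\end{proof}

Put
\[
B=\cL^\fu,\qquad J=\Lambda\triangleright\cL .
\]
Then $B$ is a finite $G$-equivariant $Z$-algebra, $J$ is a two-sided ideal of $B$, and $A=B^G$. In particular $A$ is finite over $\BC[\mathfrak X]$, so its irreducible representations are finite-dimensional.

The loops around the punctures $p\geq2$ are central in $\cL$. The loops around the puncture $1$ lie in $\mu(\cR)$, so they are central in $B$ by (L3). Thus simple $B$-modules also have puncture weights.

\section{The fibers of the stated skein algebra}\label{sec-fiber}

From here through \S\ref{sec-rep}, we fix a character pair $(\chi,t)$. If some weight is unramified, we number the punctures so that $t_1$ is unramified. In this section, we describe the modules over a fiber of $\cL$ that carry a compatible action of $\fu$.

\subsection{The smash product}

Let $\BC^n=\bigoplus V_i$ be the block decomposition of $\rho$ into irreducibles, and let $G_\rho\subset G$ be the connected group of block diagonal matrices. Every conjugacy class of $G_\rho$ meets $G^\circ$ in a dense open subset. After conjugating $\rho$ by $G_\rho$, we may therefore assume that all partial products in (L1) have boundary holonomy in $G^\circ$.

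Let $\fm_\rho\subset Z$ be the maximal ideal of $\rho$, and set
\[
\cL_\rho=\cL/\fm_\rho\cL,\qquad R=\cL_\rho\#\fu .
\]
An element $y\in T$ acts on $Z$ through conjugation by $y^N$. Hence $T_H$ acts on $\cL_\rho$ and on $R$.

\begin{proposition}\label{prop-smash}
There are $x_p\in C_p\cap G^\circ\cap G_\rho$ and a $T_H$-equivariant isomorphism
\[
R\cong\End(Y)\ot\fu_1\ot\cdots\ot\fu_m,\qquad \dim Y=N^{g\delta}.
\]
For any $R$-module $M$, the loops around $p$ act on $M^\fu$ as the Harish-Chandra center of $\fu_p$. If $M=M'\ot L_1$, where $M'$ is an $\cL_\rho$-module and $L_1$ is a $\fu_1$-module, then $\fu$ acts on $M$ through the coproduct of $\bU$.
\end{proposition}

\begin{proof}
Applying (L4) repeatedly, and then (L2) and (L5), gives $\cL_\rho\cong\End(Y)\ot\fu_2\ot\cdots\ot\fu_m$. The triangular factors that occur lie in $G_\rho$, so the $x_p$ do too.

By (L3), the action on $\cL_\rho$ is implemented by a homomorphism $\mu\colon\bU\to\fu(x_1)\to\cL_\rho$. Define
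\[
\iota\colon\bU\to R,\qquad \iota(a)=\mu(Sa_{(1)})\,\#\,a_{(2)} .
\]
The formula in (L3) says that $\iota(a)$ commutes with $\cL_\rho$. Therefore
\[
\iota(a)\iota(b)=\mu(Sb_{(1)})\,\iota(a)\,b_{(2)}=\iota(ab).
\]
We also have $1\#a=\mu(a_{(1)})\iota(a_{(2)})$. This proves the last assertion, and shows that $\cL_\rho$ and $\iota(\bU)$ generate $R$.

On $Z_0$ we have $\iota=\mu\circ S$. So $\iota\circ S^{-1}$ factors through $\fu(x_1)^{\rm op}$. The resulting surjection $\cL_\rho\ot\fu_1\to R$ is an isomorphism by a dimension count. Finally, $\iota(S^{-1}a)v=\mu(a)v$ for $v\in M^\fu$. This identifies the loops around the puncture $1$. For $p\geq2$ the loops are identified by (L2) and (L4).
\end{proof}

The simple $R$-modules are thus the modules
\[
M(L)=Y\ot L_1\ot\cdots\ot L_m .
\]

\subsection{Gradings}\label{sub-grading}

The center of $G$ acts trivially on all these algebras, and the quotient $\bar T_H$ of $T_H$ by the center is a torus. So $Y$ and each $L_p$ carry compatible actions of $\bar T_H$, unique up to a character.

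\begin{lemma}\label{lem-Y}
The action on $Y$ can be chosen so that $\ch Y=\tau^g$.
\end{lemma}

\begin{proof}
As a $T_H$-module, $\End(Y)$ is a tensor product of $2g$ fibers of $\cO$ at points of $G_\rho$. Since $G_\rho$ is connected, each has the same character as the fiber $\fu^*$ at the identity, namely $\tau$. Hence $\ch Y(y)\ch Y(y^{-1})=\tau(y)^{2g}$.

In the unique factorization domain $\mathbb Q[\bar T_H]$, the irreducible factors of $\tau$ are cyclotomic polynomials in ratios of block eigenvalues. Each is fixed up to a unit by $y\mapsto y^{-1}$. So $\ch Y$ is $\tau^g$ times a character.
\end{proof}

The group $T_H[N]\cong\bar T_H[N]$ acts on $M(L)$ in two ways, through $\bar T_H$ and through $T[N]\subset\fu$. By Schur's lemma these differ by a character, which extends to $\bar T_H$. \emph{We shift the gradings of the $L_p$ so that the two actions agree.} Then
\begin{equation}\label{eq-chM}
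\Tr(y\mid M(L))=\tau(y)^g\prod_p\ch L_p(y)\qquad(y\in T_H).
\end{equation}
For $V\in\cC$, the group $T_H[N]$ acts trivially on $(V\ot M(L))^\fu$. We let $h\in T_H$ act on this space through any $y\in T_H$ with $y^N=h$. This is compatible with the action of $h\in G$ on $B$.

\section{Projectivity over the small quantum group}\label{sec-proj}

In this section, we prove that the modules $M(L)$ are projective over $\fu$ when $(\chi,t)$ is tempered.

Let $\mathfrak g=\mathfrak{sl}_n$. By (Q4) there is a $G$-equivariant map of graded algebras
\begin{equation}\label{eq-coh}
Z\ot\BC[\mathcal N]=H^*(\fu,Z)\longrightarrow H^*(\fu,\cL).
\end{equation}
Let $\Sigma\subset G^r\times\mathcal N$ be the zero set of its kernel. It is stable under $G$.

\begin{lemma}\label{lem-support}
There is a linear automorphism $\theta$ of $\mathfrak g$ such that $\theta(e)$ commutes with $\rho'$ for all $(\rho',e)\in\Sigma$.
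\end{lemma}

\begin{proof}
Let $\mathfrak z=Z_0^+/(Z_0^+)^2$, which has dimension $\delta$. For a $\fu$-module $X$, the spectral sequence of the central extension $Z_0\to\bU\to\fu$ gives an exact sequence
\[
H^1(\bU,X)\xrightarrow{\ {\rm res}\ }\mathfrak z^*\ot X^\fu\xrightarrow{\ d_X\ }H^2(\fu,X),
\]
natural in $X$. The defining relations of $\bU$ give $H^1(\bU,\BC)=0$. So $d_\BC\colon\mathfrak z^*\to H^2(\fu,\BC)=\mathfrak g^*$ is injective, and hence bijective. By naturality, $d_\cL(\varphi\ot z)$ is the image of $z\ot d_\BC(\varphi)$ under \eqref{eq-coh}, for $z\in Z$.

The $U$-module $\cL$ is a specialization of a free module over the integral form of the quantum group. So it has a flat deformation to the parameter $q=\omega+\epsilon$, where $\epsilon^2=0$. Let $z\in Z$ and choose a lift $\tilde z$. For $a\in\bU$, choose a lift $\tilde a$ in the De Concini--Kac integral form. Write $\varepsilon$ for the counit. As $z$ is $\fu$-invariant,
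\[
(\tilde a-\varepsilon(\tilde a))\triangleright\tilde z=\epsilon\,c_z(a)
\]
for an element $c_z(a)\in\cL$ that does not depend on $\tilde a$. The map $c_z$ is a $1$-cocycle of $\bU$.

Now $E_\alpha^N=[N]_q!\,E_\alpha^{(N)}$, and $[N]_q!$ has a simple zero at $\omega$. The divided power $E_\alpha^{(N)}$ acts on $Z$ as a root vector $e_\alpha\in\mathfrak g$ \cite{Lus}. So $c_z(E_\alpha^N)$ is $e_\alpha z$ times a nonzero constant. The same holds for $F_\alpha^N$. Likewise $c_z(K_\lambda^N-1)$ is a nonzero constant times $h_\lambda z$, where $h_\lambda$ is the Cartan element dual to $\lambda$.

These constants do not depend on $z$. We obtain an identification $\mathfrak z\cong\mathfrak g$ under which ${\rm res}(c_z)=\sum_j\xi^j\ot\xi_jz$, for dual bases $\xi_j$ and $\xi^j$. By exactness, $\sum_j\xi_jz\ot d_\BC(\xi^j)$ lies in the kernel of \eqref{eq-coh}.

Let $\theta$ be the transpose of $d_\BC$. For $(\rho',e)\in\Sigma$ we have shown that $(\theta(e)z)(\rho')=0$ for all $z\in Z$. So the vector field of $\theta(e)$ vanishes at $\rho'$.
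\end{proof}

\begin{proposition}\label{prop-proj}
Suppose that $(\chi,t)$ is tempered.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $M(L)$ with weights $t$ is projective over $\fu$.
\item The ideal $J$ acts nontrivially on every simple $B/\fm_\rho B$-module with weights $t$.
\item If $\rho$ has no repeated summand, then every finite-dimensional $R$-module is projective over $\fu$, and $B/\fm_\rho B=\cL_\rho^\fu$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Case 1}: $\rho$ has no repeated summand. Then $H=T_H$.

Let $(\rho,e)\in\Sigma$, and let $\gamma$ lie in the identity component of the centralizer of $e$. Then $(\gamma\rho\gamma^{-1},e)\in\Sigma$, so $\gamma^{-1}\theta(e)\gamma\in\operatorname{Lie}T_H$ by Lemma~\ref{lem-support}. A conjugacy class meets $\operatorname{Lie}T_H$ in a finite set. Hence $\theta(e)$ commutes with all such $\gamma$, and by the double centralizer theorem it is a polynomial in $e$. It is also semisimple and traceless. So $\theta(e)=0$, and $e=0$.

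It follows that a power of the augmentation ideal of $\BC[\mathcal N]$ maps to zero in $H^*(\fu,\cL_\rho)$. Let $M$ be a finite-dimensional $R$-module and $X$ a simple $\fu$-module. Then $H^*(\fu,M\ot X)$ is a module over $H^*(\fu,\cL_\rho)$, so it is finite-dimensional by (Q4). Thus $M$ has finite injective dimension over $\fu$. As $\fu$ is self-injective, $M$ is projective.

Taking $M=\cL_\rho$, we find $f\in\cL$ with $\Lambda\triangleright f\equiv1$ modulo $\fm_\rho\cL$. In the localization $\cL_{\fm_\rho}$ this element is invertible, and its inverse is $\fu$-invariant. So $1=\Lambda\triangleright f'$ for some $f'\in\cL_{\fm_\rho}$, which proves (b).

Every invariant vector $v$ of an $\cL_{\fm_\rho}\#\fu$-module equals $\Lambda(f'v)$. So taking $\fu$-invariants is exact on such modules. Applying this to a presentation of $\cL_\rho$ by generators of $\fm_\rho$ gives $B/\fm_\rho B=\cL_\rho^\fu$.

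{\bf Case 2}: $t_1$ is unramified. By Lemma~\ref{lem-regular}(b), $L_1$ is projective over $\fu_1$. Write $M(L)=M'\ot L_1$ as in Proposition~\ref{prop-smash}. For a $\fu$-module $X$, the $\bU$-module $(M')^\vee\ot X$ is a $\fu_1$-module, and
\[
\Hom_\fu(M(L),X)=\Hom_{\fu_1}(L_1,(M')^\vee\ot X).
\]
This is exact in $X$, which proves (a).

The loop around the puncture $1$ colored by $\St$ is the image of an invariant vector under a morphism $\St^*\ot\St\to\cL$. By (Q3) it lies in $J$. It acts by the scalar $\sigma(t_1)$, which is nonzero because $t_1$ is unramified. This proves (b).
\end{proof}

\section{The character of the invariants}\label{sec-char}

This section is devoted to the following proposition, which is the main step of the paper.

\begin{proposition}\label{prop-char}
Suppose that $M=M(L)$ is projective over $\fu$. For generic $h\in T_H$,
\[
\Tr(h\mid M^\fu)=\sum_{y\in T_H,\ y^N=h}\frac{\Tr(y\mid M)}{\tau(y)} .
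\]
\end{proposition}

Fix $h$. Since $M$ is projective, the function
\[
\sD(V)=\Tr\bigl(h\mid(V\ot M)^\fu\bigr)
\]
is additive on short exact sequences of finite-dimensional objects of $\cC$. So it is a linear form on $\BC[T]^{S_n}$. For a $G$-module $V_0$ we have $\sD(\Fr V_0\ot V)=\ch V_0(h)\,\sD(V)$.

Therefore $\sD$ factors through the coordinate ring of the scheme-theoretic fiber over $h$ of the $N$-th power map of $T/S_n$. This fiber is finite. We write $\sD=\sum_y\sD_y$, with one component for each of its points.

\begin{lemma}\label{lem-vanishing}
Let $y\in T$ with $y^N=h$. If $y\notin T_H$, then $\sD_y=0$.
\end{lemma}

We prove this lemma in \S\ref{sub-proof-vanishing}. First we deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop-char}]
If $y\in T_H$ and $y^N=h$, then $y$ and $h$ have the same stabilizer in $S_n$. So the $N$-th power map of $T/S_n$ is \'etale at $y$. By Lemma~\ref{lem-vanishing}, there are constants $c_y$ with
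\[
\sD(V)=\sum_{y\in T_H,\ y^N=h}c_y\ch V(y).
\]

The module $\St$ is a baby Verma module, and it is free of rank one over the positive nilpotent part of $\fu$. By the tensor identity, $\St\ot\St$ is induced from the trivial representation of $T[N]$, compatibly with $T$. It is also self-dual. Hence
\[
\sD(\St\ot\St\ot V)=\Tr\bigl(h\mid(V\ot M)^{T[N]}\bigr)=N^{1-n}\sum_{y\in T,\ y^N=h}\ch V(y)\Tr(y\mid M).
\]
An element $y\in T_H$ is not $S_n$-conjugate to any other element in the last sum. Comparing coefficients of $\ch V(y)$ gives $c_y\sigma(y)^2=N^{1-n}\Tr(y\mid M)$. Since $h$ is generic, $\sigma(y)\neq0$. Now take $V$ trivial.
\end{proof}

\subsection{A quantum Koszul complex}

Let $0<k<n$. Let $W_0\subset\BC^n$ be spanned by the first $k$ basis vectors, and let $P$ be its stabilizer. Let $\cC_P$ be the category of comodules over the quotient of $\cO$ by the entries $x_{ba}$ with $a\leq k<b$.

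The $R$-matrix acts on the lower strand of a crossing through one of the two quantum Borel subgroups. We order the basis of $\BC^n$ so that this subgroup lies in $P$. Then a strand colored by an object of $\cC$ can pass over a strand colored by an object of $\cC_P$. This crossing is a natural isomorphism in $\cC_P$ and satisfies the hexagon identities.

\begin{lemma}\label{lem-Koszul}
There is a bounded complex $K$ of $\cL$-modules in $\cC_P$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $K_j\cong\cL\ot F_j$ for finite-dimensional $F_j\in\cC_P$, and
\[
\sum_j(-1)^j\ch F_j(y)=\prod_{a\leq k<b}(1-y_a/y_b)^r .
\]
\item As a complex of $\cL$-modules, $K$ is contractible near each point of $G^r\setminus P^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries $x_{ba}$ with $a\leq k<b$ span the subobject $W_0^\perp\boxtimes W_0$ of $\cO$ in $\cC_P\boxtimes\cC_P$. They generate a quantum matrix algebra $\mathcal S$. This is a Koszul algebra with the same graded character as a polynomial ring. Its Koszul complex $\mathcal S\ot E_\bullet$ is a finite free resolution of $\BC$. It is equivariant, since each $E_j$ is canonically a subobject of a tensor power of the space of generators.

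Let $K$ be the $r$-th external tensor power of $\cO\ot_{\mathcal S}(\mathcal S\ot E_\bullet)$. This is a complex of equivariant $\cO^{\ot r}$-modules with $2r$ legs in $\cC_P$. Its terms have the form $\cO^{\ot r}\ot F_j$. Tensoring the legs gives a complex in $\cC_P$, and the $F_j$ have the stated Euler characteristic.

Define an action of $\cL$ on $K_j$ by \eqref{eq-product}, with the second factor replaced by $K_j$. This makes sense because the legs of $K_j$ occur only as lower strands. Associativity is the same braid identity as for $\cL$; in it the legs of the last factor lie below all others and do not cross one another. The differentials are $\cL$-linear by naturality. The action map $\cL\ot(1\ot F_j)\to K_j$ is given by the braid $c$, so it is an isomorphism. This proves (a).

The twist does not change the action of $Z$. The elements $x_{ba}^N$ are central in $\cO$ and lie in the augmentation ideal of $\mathcal S$. So they act null-homotopically on $\cO\ot E_\bullet$. Hence the homology of $K$ is supported on $P^r$. A bounded acyclic complex of projective modules is contractible, which gives (b).
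\end{proof}

\subsection{Proof of Lemma~\ref{lem-vanishing}}\label{sub-proof-vanishing}

\begin{proof}
Since $y\notin T_H$, it is not scalar on some block $V_i$. Let $\lambda$ be an eigenvalue of $y$ on $V_i$, of multiplicity $k$. Then $0<k<\dim V_i$. As $h$ is generic, $\lambda$ occurs in no other block. Let $\tilde y$ be a permutation of $y$ whose first $k$ entries equal $\lambda$. We use the parabolic subgroup $P$ for this $k$.

{\bf Step 1}: we extend $\sD$ to $\cC_P$. Let $\bM=(\cO\ot M)^\fu\in\cC$ be the induced module. It is a module over $\BC[G]=\cO^\fu$. It is also an $\cL$-module in $\cC$, through the coaction $\cL\to(\cO\ot\cL_\rho)^\fu$. The subalgebra $Z$ acts through the orbit map $\gamma\mapsto\gamma\rho\gamma^{-1}$. The group $T_H$ acts on $\bM$, commuting with $U$ and $\cL$ and covering right translation on $G$.

Let $F\in\cC_P$ be finite-dimensional. By (Q2), the tensor identity and the projectivity of $M$, the cohomology of $F\ot\bM$ in $\cC_P$ is
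\[
H^j(\cC_P,F\ot\bM)=\bigl(R^j\Ind_P^G(F)\ot M\bigr)^\fu .
\]
These spaces are finite-dimensional and vanish for large $j$. The alternating sum of the traces of $h$ on them is $\sD(\Ind\ch F)$. Here $\Ind$ is given by Weyl's formula \cite{APW,PW}:
\begin{equation}\label{eq-Weyl}
\Ind f=\sum_{w\in S_n/(S_k\times S_{n-k})}w(f/\kappa_0),
\end{equation}
where $\kappa_0$ is $\pm\prod_{a\leq k<b}(y_a-y_b)$ times a monomial.

{\bf Step 2}: we construct an acyclic complex. Let $C_1=\Hom_\cL(K,\b M)$. It is a $T_H$-equivariant complex of $\BC[G]$-modules in $\cC_P$, with terms $F_j^\vee\ot\bM$. By Lemma~\ref{lem-Koszul}(b), it is contractible near $\gamma\in G$ unless $\rho$ preserves $\gamma^{-1}W_0$.

Let $C_2$ be the ordinary Koszul complex on $G$ for the equations $\gamma^{-1}W_0\subset V_i$. Its terms are
\[
\textstyle\bigwedge^j\bigl(W_0\ot(\BC^n/V_i)^*\bigr)\ot\BC[G].
\]
Here $P$ acts on $W_0$ and $T_H$ acts on $\BC^n/V_i$. We view $C_2$ as a complex in $\cC_P$ by Frobenius pullback. It is contractible near $\gamma$ unless $\gamma^{-1}W_0\subset V_i$.

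The block $V_i$ is irreducible, so it has no invariant subspace of dimension $k$. Hence $C_1\ot_{\BC[G]}C_2$ is acyclic. Tensor this complex with an arbitrary $F$, and take the alternating sum of the traces of $h$ on cohomology. Step 1 gives
\begin{equation}\label{eq-relation}
\sD\bigl(\Ind(f\kappa_1\kappa_2)\bigr)=0\qquad\text{for all }f\in\BC[T]^{S_k\times S_{n-k}},
\end{equation}
where
\[
\kappa_1=\prod_{a\leq k<b}(1-y_b/y_a)^r,\qquad
\kappa_2=\prod_{a\leq k}\det\bigl(1-y_a^Nh^{-1}\mid\BC^n/V_i\bigr).
\]

{\bf Step 3}: we localize. None of the last $n-k$ entries of $\tilde y$ equals $\lambda$. So $\kappa_0$ and $\kappa_1$ do not vanish at $\tilde y$, and $T/(S_k\times S_{n-k})\to T/S_n$ is \'etale there. Also $\kappa_2(\tilde y)\neq0$, because $\lambda^N$ is not an eigenvalue of $h$ on $\BC^n/V_i$.

Choose $f$ with a prescribed jet at $\tilde y$, and vanishing to high order at all other points above the support of $\sD$. By \eqref{eq-Weyl}, the function $\Ind(f\kappa_1\kappa_2)$ can then have any jet at $y$, while vanishing to high order on the rest of the support. So \eqref{eq-relation} forces $\sD_y=0$.
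\end{proof}

\section{Representations of the projected $\SL$-skein algebra}\label{sec-rep}

In this section, we pass from $R$ to $B$ and from $B$ to $A$, and prove the classification theorems. Put $B_\rho=B/\fm_\rho B$.

\subsection{Taking invariants}

\begin{lemma}\label{lem-RB}
The map $M\mapsto\Lambda M$ is a bijection from the simple $R$-modules with $\Lambda M\neq0$ to the simple $B_\rho$-modules not annihilated by $J$.
\end{lemma}

\begin{proof}
Let $M$ be simple and let $0\neq v\in\Lambda M$. Since $v$ is invariant, $M=Rv=\cL v$, and so $\Lambda M=Jv$. Thus $\Lambda M$ is simple and is not annihilated by $J$.

Conversely, let $E$ be simple with $JE=E$, and consider the $R$-module $X=\cL\ot_BE$. The map $X\to E$, $a\ot v\mapsto(\Lambda\triangleright a)v$, is onto. So $X\neq0$, and $E$ embeds in $X$ as $1\ot E=\Lambda X$. Every nonzero vector of $\Lambda X$ generates $X$. Hence $\Lambda$ annihilates every proper submodule, and $X$ has a unique simple quotient $M$. It satisfies $\Lambda M\cong E$. Any simple module with this property is a quotient of $X$, which proves uniqueness.
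\end{proof}

\begin{lemma}\label{lem-BA}
There is a surjection $A/\fm_\chi A\to B_\rho^H$ with nilpotent kernel. It is an isomorphism when $\chi$ is irreducible.
\end{lemma}

\begin{proof}
Let $I\subset Z$ be the ideal of the closed orbit $G\rho\cong G/H$, and put $\bar B=B/\fm_\chi B$. Since $G$ is reductive, the finite-dimensional algebra $A/\fm_\chi A=\bar B^G$ surjects onto $(B/IB)^G=B_\rho^H$. The kernel is $(I\bar B)^G$.

The support of $\bigcap_jI^j\bar B$ is a closed $G$-stable subset of the fiber over $\chi$. By Krull's theorem it misses $G\rho$, which is the only closed orbit in that fiber. So this module is zero. Hence $(I^j\bar B)^G=0$ for large $j$, and the kernel is nilpotent.

Over the irreducible characters the quotient map is a principal ${\rm PGL}_n$-bundle. There $I=\fm_\chi Z$, so the kernel vanishes.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm-tempered}
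Let $(\chi,t)$ be tempered. For a tuple $L$ of weights $t$, put $E(L)=M(L)^\fu$. Then $E(L)$ is a projective representation of $H$ with character \eqref{eq-Verlinde} on $T_H$. The nonzero multiplicity spaces $\Hom_H(W,E(L))$ list the irreducible representations of $A$ with classical shadow $(\chi,t)$, without repetition.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-proj}(a), $E(L)=\Lambda M(L)$. By Proposition~\ref{prop-smash}, Proposition~\ref{prop-proj}(b) and Lemma~\ref{lem-RB}, the nonzero $E(L)$ are exactly the simple $B_\rho$-modules with weights $t$. So the part of $B_\rho/\operatorname{rad}B_\rho$ with weights $t$ is $\prod_L\End(E(L))$.

The center of $G$ acts trivially on $B$, and $H$ is connected modulo this center. Hence $H$ preserves each factor, and acts projectively on $E(L)$. On $T_H$ this is the action of \S\ref{sub-grading}. Proposition~\ref{prop-char} and \eqref{eq-chM} give \eqref{eq-Verlinde}.

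Since $H$ is reductive, $B_\rho^H$ surjects onto $(B_\rho/\operatorname{rad}B_\rho)^H$ with nilpotent kernel. The part of the latter algebra with weights $t$ is
\[
\prod_L\End_H(E(L))=\prod_{L,W}\End\bigl(\Hom_H(W,E(L))\bigr).
\]
Lemma~\ref{lem-BA} finishes the proof.
\end{proof}

\begin{theorem}\label{thm-irreducible}
Let $\chi$ be irreducible. Then
\[
\Mat_{N^\delta}(A/\fm_\chi A)\cong\Mat_{N^{g\delta}}(\BC)\ot\fu_1\ot\cdots\ot\fu_m .
\]
The irreducible representations of $A$ over $\chi$ are the pairwise non-isomorphic spaces $E(L)$. The puncture weights of $E(L)$ are the weights of the $L_p$, and
\[
\dim E(L)=N^{\delta(g-1)}\prod_p\dim L_p .
\]
\end{theorem}

\begin{proof}
Here $H=T_H$ is the center of $G$. The element $h=1$ is generic, and its only $N$-th root in $T_H$ is $1$. As $\tau(1)=N^\delta$, Proposition~\ref{prop-char} gives
\begin{equation}\label{eq-free}
\dim M^\fu=N^{-\delta}\dim M
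\end{equation}
for every simple $R$-module $M$. With Theorem~\ref{thm-tempered}, this proves the statements about $E(L)$.

The functor $\Hom_R(\cL_\rho,-)$ is the functor of $\fu$-invariants. It is exact by Proposition~\ref{prop-proj}(c), so $\cL_\rho$ is a projective $R$-module. By \eqref{eq-free}, the projective cover of $M$ occurs in it $N^{-\delta}\dim M$ times. Therefore
\[
R\cong\cL_\rho^{\oplus N^\delta}
\]
as $R$-modules. Taking endomorphism algebras gives $R\cong\Mat_{N^\delta}(\cL_\rho^\fu)$. By Proposition~\ref{prop-proj}(c) and Lemma~\ref{lem-BA}, we have $\cL_\rho^\fu=B_\rho=A/\fm_\chi A$. Now apply Proposition~\ref{prop-smash}.
\end{proof}

\section{The unicity locus and the naturality of the representations}

In this section, we determine the set $\mathcal U$ and apply the result to quantum Teichm\"uller spaces.

Let $\mathcal Y$ be the scheme of character pairs. The map $\mathcal Y\to\mathfrak X$ is a base change of the $N$-th power map of $(T/S_n)^m$. So it is finite and flat, and in particular universally open. The algebra $A$ is a finite module over $\BC[\mathcal Y]$.

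\begin{theorem}\label{thm-unicity}
The following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every character pair is the classical shadow of an irreducible representation.
\item Let $\chi$ be irreducible. If every $(C_p,t_p)$ is regular, then $(\chi,t)\in\mathcal U$. Otherwise every irreducible representation with this shadow has dimension less than $D$.
\item Suppose that $n\geq3$ and $(n-1)(2g-2+m)\geq3$. If $\chi$ is reducible, then $(\chi,t)$ is the shadow of an irreducible representation of dimension less than $D$. In particular $(\chi,t)\notin\mathcal U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The shadows form the support of $A$ in $\mathcal Y$, which is closed. By Theorem~\ref{thm-irreducible} and Lemma~\ref{lem-regular}(a), it contains every pair with $\chi$ irreducible. These pairs are dense because $\mathcal Y\to\mathfrak X$ is open.

(b) Combine Theorem~\ref{thm-irreducible} with Lemma~\ref{lem-regular}(a).

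(c) Consider the quotient of $A$ by the standard polynomial identity of degree $2(D-1)$. By the Amitsur--Levitzki theorem, its support is the set of shadows of irreducible representations of dimension less than $D$. So this set is closed.

The reducible characters form the union, over $0<k<n$, of the irreducible closed sets of characters having a block form of type $(k,n-k)$. Since $\mathcal Y\to\mathfrak X$ is universally open, it suffices to treat a general $\chi$ in one of these sets, with arbitrary $t$.

For such $\chi$ the two blocks are irreducible and non-isomorphic, so $H=T_H$. Moreover, each $x_p$ has distinct eigenvalues. If $m\geq2$, this holds because each peripheral loop belongs to a free basis of $\pi_1\fS$. If $m=1$, the holonomy is up to sign a general element of ${\rm SL}_k\times{\rm SL}_{n-k}$, and we use $n\geq3$.

The elements $x\in G_\rho\cap G^\circ$ with distinct eigenvalues form a connected set. Over it, $\fu(x)$ is semisimple by Lemma~\ref{lem-regular}(b). So the $T_H$-characters of its simple modules are locally constant up to shift. For diagonal $x$ these modules are baby Verma modules. Hence each $\ch L_p$ is $\sigma$ times a character.

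Let $z$ be the ratio of the two block eigenvalues, which is a coordinate on $\bar T_H\cong\BC^*$. The summand of \eqref{eq-Verlinde} becomes
\[
D\,z^c\Bigl(\frac{1+z+\cdots+z^{N-1}}{N}\Bigr)^{d},\qquad d=k(n-k)(2g-2+m)\geq3,
\]
for some $c\in\mathbb Z$. Summing over $z^N=1$ gives $\dim E(L)=D$.

The weights of $E(L)$ correspond to the exponents of this Laurent polynomial that are divisible by $N$. It has $d(N-1)+1\geq2N$ consecutive positive coefficients. So $E(L)$ has at least two weights. By Theorem~\ref{thm-tempered}, its weight spaces are irreducible representations of $A$, and they have dimension less than $D$.
\end{proof}

Let $\lambda$ be a triangulation of $\fS$. Let ${\rm tr}_\lambda\colon A\to\mathcal Z^{\rm bl}_{\hat\omega}(\fS,\lambda)$ be the quantum trace to the balanced Fock--Goncharov algebra \cite{LY,KLW}. By \cite{Wang}, an irreducible representation $\varrho$ of $\mathcal Z^{\rm bl}_{\hat\omega}(\fS,\lambda)$ has dimension $D$. The Frobenius elements and the puncture loops act by scalars in $\varrho\circ{\rm tr}_\lambda$, so $\varrho$ determines a character pair.

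\begin{corollary}\label{cor-FG}
If this pair $(\chi,t)$ lies in $\mathcal U$, then $\varrho\circ{\rm tr}_\lambda$ is irreducible. Its isomorphism class depends only on $(\chi,t)$, and not on $\varrho$ or $\lambda$. If $\chi$ is irreducible and some $(C_p,t_p)$ is not regular, then $\varrho\circ{\rm tr}_\lambda$ is reducible.
\end{corollary}

\begin{proof}
The representation has dimension $D$, and all of its composition factors have classical shadow $(\chi,t)$. The claims follow from the definition of $\mathcal U$ and Theorem~\ref{thm-unicity}(b).
\end{proof}

\end{document}
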